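# The finite-horizon dividend problem for general diffusions: a sharp form of the De Angelis–Ekström conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Brownian surplus, De Angelis and Ekström showed that the derivative of the finite-horizon dividend value is the value of a stopping problem for a reflected diffusion with creation at zero. They conjectured the same for general diffusions. We determine exactly when this is true. If $\mu(x)-rx$ is unimodal in the sense of condition (M) below, the identity holds for every volatility and every horizon. Otherwise it fails for every volatility and every positive horizon. We also solve the control problem with no shape assumption on the drift. The waiting region always grows with the remaining time, its number of components has a sharp bound, and it is optimal to pay just enough to stay in its closure.

## 1. Problem and results

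Throughout, $r\ge0$, the functions $\mu,\sigma\in C^1([0,\infty))$ have bounded derivatives, and $\sigma>0$. Let $B$ be a Brownian motion with its augmented filtration.

A *surplus process from $x\ge 0$* is a nonnegative adapted càdlàg process $X$ with $X_{0-}=x$ that stays at $0$ from $\gamma=\inf\{s\ge0:X_s=0\}$ onwards, and whose dividend process
$$D_s=x+\int_0^{s\wedge\gamma}\mu(X_z)\,dz+\int_0^{s\wedge\gamma}\sigma(X_z)\,dB_z-X_s,\qquad D_{0-}=0,$$
is nonnegative and nondecreasing. With $t$ denoting the **remaining time**, the value function is
$$V(t,x)=\sup_X E\int_{[0,t]}e^{-rs}\,dD_s,\qquad (t,x)\in Q=[0,\infty)^2 .$$

Put $a=\sigma^2/2$, $g(x)=\mu(x)-rx$, $\lambda=\mu(0)/a(0)$, and
$$\mathcal A=a\partial_{xx}+\mu\partial_x-r,\qquad \mathcal B=a\partial_{xx}+(\mu+a')\partial_x+g'.$$
Then $\mathcal Ax=g$ and $\partial_x\mathcal A=\mathcal B\partial_x$. Let $Y\ge0$ solve the reflected equation
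$$dY_s=(\mu+a')(Y_s)\,ds+\sigma(Y_s)\,dB_s+d\ell_s,\qquad Y_0=x,$$
where $\ell$ is the Skorokhod regulator at $0$. It has a unique strong solution: in natural scale its coefficient is locally Lipschitz, and linear growth prevents explosion. Define
$$Z_s=\exp\Big(\lambda\ell_s+\int_0^sg'(Y_z)\,dz\Big),\qquad U(t,x)=\sup_{\tau\le t}E_xZ_\tau ,$$
where the supremum is over stopping times.

### Previous results

For constant $\mu$ and $\sigma$, Grandits [11] proved that a barrier strategy is optimal. For the same model, De Angelis and Ekström [5] proved that $V_x=U$, that $V$ is $C^{1,2}$, and that reflection at the stopping boundary of $U$ is optimal. In Section 3 of [5] they formulate the stopping problem above and conjecture that $V_x=U$ for more general diffusions.

The connection has since been established in several infinite-horizon models [2,4]. Finite-horizon versions with capital injection concern a Brownian surplus [10,16]. For general coefficients on the half-line, Bovo and De Angelis [3] obtain Sobolev solutions for a different problem, a controller–stopper game.

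On an infinite horizon, $\mu'\le r$ and unimodality of $g$ are classical hypotheses for barrier optimality [15,1]. In that setting it is also known that the link between control and stopping can break down [14,6]. To my knowledge, the finite-horizon conjecture has remained open.

### New results

The decisive condition does not involve $\sigma$:

**(M)** There is $p\in[0,\infty]$ such that $g$ is nonnegative and nondecreasing on $[0,p)$, and nonincreasing on $[p,\infty)$.

It holds if $\mu'\le r$, or if $\mu$ is concave with $\mu(0)\ge0$. It fails for the positive increasing drift $\mu(x)=1+x^2/(1+x^2)$ when $0<r<1/2$, because then $g'(0)<0<g'(1)$.

We will show that $V_x$ exists and is continuous on $Q$. Let
$$\mathcal C=\{V_x>1\},\qquad \mathcal C_t=\{x:(t,x)\in\mathcal C\},\qquad \tau^*=\inf\{s\ge0:(t-s,Y_s)\notin\mathcal C\}.$$

**Theorem 1 (the conjecture).**

(a) In all cases, $1\le V_x(t,x)=E_xZ_{\tau^*}\le U(t,x)$.

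(b) If (M) holds, then $V_x=U$ on $Q$. Thus $V(t,x)=\int_0^xU(t,y)\,dy$.

(c) If (M) fails, there is a nonempty open interval $I$ such that $V_x(t,x)<U(t,x)$ for all $t>0$ and all $x\in I$.

If $g\le0$, then $V(t,x)=x$ and immediate liquidation is optimal. The remaining cases of (M) are described next.

**Theorem 2 (barrier case).** Assume (M) and $\sup g>0$. Let $\bar x=\sup\{y\ge0: g\text{ is nondecreasing on }[0,y]\}$.

(a) $\mathcal C_t=[0,b(t))$ for $t>0$. The function $b:(0,\infty)\to(0,\infty]$ is nondecreasing and left-continuous, with $b(0+)=\bar x$ and $b\le\sup\{y:g(y)\ge0\}$. It can jump only across intervals on which $g$ is constant.

(b) $V\in C^{1,2}((0,\infty)\times[0,\infty))$.

(c) There is a unique surplus process from $x$ with $X_t=0$ and
$$D_s=\sup_{s'\le s}\Big(x+\int_0^{s'\wedge\gamma}\mu(X_z)\,dz+\int_0^{s'\wedge\gamma}\sigma(X_z)\,dB_z-b(t-s')\Big)^+,\qquad s<t. \tag{1}$$
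It is optimal.

The main theorem of [5] is the constant-coefficient case of Theorems 1(b) and 2.

For general drifts we need some terminology. A *band* at time $t$ is a connected component of $\mathcal C_t$. A point $y$ is a *source* if $g'(y)>0$, or if $y=0$ and $g(0)>0$. An *ascent* is a maximal interval (possibly a single point) on which $g$ is nondecreasing and which contains a source.

Let $\mathcal S$ be the class of functions $F$ for which $F$ and its weak derivatives $F_t,F_x,F_{xx}$ are bounded on compact subsets of $Q$. For such $F$, interpolation shows that $F_x$ is locally Lipschitz in $x$ and locally $\frac12$-Hölder in $t$.

**Theorem 3 (arbitrary drift).**

(a) $V$ is the unique function in $\mathcal S$, of linear growth in $x$ locally uniformly in $t$, such that
$$\min\{V_t-\mathcal AV,\;V_x-1\}=0\ \text{ a.e.},\qquad V(t,0)=0,\qquad V(0,x)=x. \tag{2}$$

(b) $V_x(t,x)$ is nondecreasing in $t$. In particular, $\mathcal C_t$ increases with $t$.

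(c) At every time, the number of bands is at most the number of ascents of $g$.

(d) Consider the surplus processes from $x$ such that $X_t=0$ and $(t-s,X_s)\in\overline{\mathcal C}$ for all $s<\gamma$. There is a pathwise largest one, and it is optimal.

Section 8 shows that the bound in (c) is attained, and that $V_{xx}$ can be discontinuous when (M) fails.

The proof in [5] starts from $U$ and uses an explicit representation of reflected Brownian motion. We start from $V$ instead. A lattice argument gives monotonicity in time. This monotonicity identifies $V_t-\mathcal AV$ explicitly in terms of $\mathcal C$ (Lemma 7), and the remaining statements follow from that formula.

We use standard linear parabolic theory [12, Ch. IV], [13]: solvability, Schauder and $L^p$ estimates, the maximum principles, and Hopf's lemma. It is applied only on bounded sets, where our operators are uniformly parabolic.

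## 2. Preliminaries

Apply Itô's formula to $X^2$ and discard the nonpositive dividend terms. The Burkholder–Davis–Gundy and Gronwall inequalities give
$$E\sup_{s\le T}X_s^2\le C_T(1+x^2) \tag{3}$$
for every surplus process from $x$.

*Liquidating* at a stopping time $\theta$ means replacing $X$ by $X1_{[0,\theta)}$, which is again a surplus process. Liquidating at $t$ never lowers the payoff. If $X_t=0$, integration by parts shows that the payoff is $x+J_t(X)$, where
$$J_t(X)=E\int_0^te^{-rs}g(X_s)1_{\{X_s>0\}}\,ds .$$
Hence
$$W(t,x):=V(t,x)-x=\sup_XJ_t(X)\ge0. \tag{4}$$

Next apply Itô's formula to $f(Y)$, with $f\in C_c^2([0,\infty))$ and $f'(0)=1$. On $[0,T]$ this writes $\ell$ as a bounded process plus a martingale with bounded bracket, uniformly in $x$. Since $g'$ is bounded,
$$\sup_xE_x\sup_{s\le T}Z_s<\infty. \tag{5}$$

### Itô's formula

Let $\mathcal H$ be the class of functions $f$ on $Q$ such that $f,f_t,f_x$ are continuous and
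$$f_x(t,x)=f_x(t,0)+\int_0^xk(t,y)\,dy,$$
where $k$ is Borel and, on compact sets, bounded and Lipschitz in $t$ uniformly in $x$.

Itô's formula holds for $f(t-s,X_s)$ and $f(t-s,Y_s)$, with $f_{xx}=k$. To see this, mollify in $x$. Outside one null set of $x$, the mollified second derivatives converge to $k$ for every $t$: take the common Lebesgue points for rational $t$. By the occupation formula, the null set does not contribute to the quadratic variation term. Dominated convergence then applies.

Fix a smooth probability density $\kappa$ supported in $(0,1)$, and set
$$F^\varepsilon(t,x)=\int F(t+\varepsilon z,x)\kappa(z)\,dz .$$
This average uses only larger values of $t$, and it commutes with $\mathcal A$.

Suppose $F\in\mathcal S$ and $F_t-\mathcal AF=f$ a.e., with $f$ Borel and locally bounded. Then $F^\varepsilon\in\mathcal H$, with $F^\varepsilon_{xx}$ defined everywhere by $F^\varepsilon_t-\mathcal AF^\varepsilon=f^\varepsilon$. If $X$ is bounded up to a stopping time $\rho\le t\wedge\gamma$, it follows that
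$$F^\varepsilon(t,x)=E\Big[e^{-r\rho}F^\varepsilon(t-\rho,X_\rho)+\int_0^\rho e^{-rs}f^\varepsilon(t-s,X_s)\,ds+\int_{[0,\rho]}e^{-rs}F^\varepsilon_x\circ dD_s\Big]. \tag{6}$$
Here $F_x\circ dD$ consists of $F_x(t-s,X_s)\,dD^c_s$, where $D^c$ is the continuous part of $D$, together with the masses $\int_{X_s}^{X_{s-}}F_x(t-s,y)\,dy$ at jumps.

**Lemma 4.** Let $O\subset(0,\infty)\times[0,\infty)$ be relatively open. Suppose $F$ is locally of class $\mathcal S$ in $O$, satisfies $F_t=\mathcal AF+g$ a.e. there, and vanishes on $O\cap\{x=0\}$. Then $v=1+F_x$ belongs to $C^{1,2}(O)$ and
$$v_t=\mathcal Bv\ \text{ in }O,\qquad v_x+\lambda v=0\ \text{ on }O\cap\{x=0\}.$$
Consequently $Z_sv(t-s,Y_s)$ is a local martingale until $(t-s,Y_s)$ leaves $O$.

*Proof.* Apply local Schauder estimates, up to $x=0$, first to $F$ and then to its bounded time difference quotients. They give $F,F_t\in C^{1,2}(O)$. The identity $aF_{xx}=F_t+rF-\mu F_x-g$ shows that $F_{xx}$ is $C^1$ in $x$. Differentiating it gives the equation for $v$, and evaluating it at $x=0$ gives the boundary condition. The last assertion is Itô's formula. ∎

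## 3. Proof of Theorems 3(a) and 1(a)

We use penalisation, in the tradition of Evans [9]. Choose a smooth $\psi$ on $[0,\infty)$, supported in $[0,\frac12]$, with $\psi(0)=\psi'(0)=0$ and $a(0)\psi''(0)=-g(0)$. Put $\psi_n(x)=n^{-4}\psi(n^2x)$. For $0\le x\le n$ consider
$$W^n_t=\mathcal AW^n+g+w^n,\qquad u^n:=W^n_x,\qquad w^n:=n^2(u^n)^-,$$
$$W^n(t,0)=0,\qquad u^n(t,n)=0,\qquad W^n(0,\cdot)=\psi_n .$$
The nonlinearity is Lipschitz in $W^n_x$, and the corner compatibility conditions hold. Contraction in the linear $L^p$ theory, followed by Schauder estimates, gives a solution in $C^{1,2}([0,\infty)\times[0,n])$.

Fix $T$. Below $t\le T$, and constants do not depend on $n$.

**Step 1: the time derivative.** The difference $d=W^n(\cdot+\delta,\cdot)-W^n$ solves $d_t=\mathcal Ad-kd_x$ for some function $0\le k\le n^2$, with homogeneous boundary conditions. If $|\mu|\le K(1+x)$, then $e^{Kt}(1+x)$ is a supersolution of this problem. Also $|W_t^n(0,x)|\le C(1+x)$. Comparison and $\delta\downarrow0$ give
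$$|W^n_t|+|W^n|\le C(1+x). \tag{7}$$

**Step 2: the penalty.** Suppose $u^n(t,x)/(1+x)$ has a negative minimum over $[0,n]$ at $y$. Then $y<n$, so $u^n_x\ge u^n/(1+y)$ at $(t,y)$. At this point the equation and (7) give
$$n^2|u^n|\le C(1+y)+\Big(|\mu|+\frac a{1+y}\Big)|u^n|\le C(1+y)(1+|u^n|).$$
For large $n$ we have $C(1+y)\le n^2/2$, so $n^2|u^n(t,y)|\le 2C(1+y)$. By the choice of $y$,
$$0\le w^n\le C(1+x). \tag{8}$$

**Step 3: the gradient.** Apply Lemma 4 on $\{t>0,\ u^n>0\}$. When $(t-s,Y_s)$ leaves this set, $u^n\le\|\psi_n'\|_\infty$. Optional stopping and (5) give $u^n\le C$. Together with (7), (8) and the equation, this bounds $W^n_{xx}$ on compact sets.

Along a subsequence, $W^n\to\widehat W\in\mathcal S$ and $u^n\to\widehat W_x$, locally uniformly on $Q$. By (8), $\widehat W_x\ge0$. The function $w=\widehat W_t-\mathcal A\widehat W-g$ is the local weak limit of $w^n$. It is therefore nonnegative and vanishes a.e. on $\{\widehat W_x>0\}$. Thus $x+\widehat W$ solves (2), and $\widehat W\ge0$.

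**Step 4: identification.** For any surplus process, apply (6) to $\widehat W$ with
$$\rho=t\wedge\gamma\wedge\inf\{s:X_s\ge R\}. \tag{9}$$
Discard nonnegative terms, let $\varepsilon\downarrow0$, and then let $R\to\infty$ using (3). This gives $\widehat W\ge W$.

Conversely, pay dividends at the feedback rate $c=n^2\min\{1,n^3(u^n)^-\}$, evaluated at $(t-s,X_s)$. This rate is Lipschitz in space, and $w^n+cu^n\le1/n$. Liquidate at time $t$ or on leaving $(0,n)$, whichever comes first. Itô's formula and (7) give
$$W^n(t,x)\le W(t,x)+\frac tn+\|\psi_n\|_\infty+C(1+n)\,P\Big(\sup_{s\le t}X_s\ge n\Big).$$
By (3), $\widehat W\le W$. Hence $\widehat W=W$.

**Step 5: uniqueness.** Let $F_1,F_2$ be two solutions of (2) in the stated class. Take $\Phi=e^{Kt}(1+x)^2$, with $K$ so large that $\Phi_t-\mathcal A\Phi\ge1$, and let $\delta>0$.

Suppose $\Psi=F_1-F_2-\delta\Phi$ is positive somewhere in $[0,T]\times[0,\infty)$. It then attains its maximum over this strip at some $(t,x)$ with $t,x>0$. There $\partial_xF_1=\partial_xF_2+\delta\Phi_x>1$. Hence $\Psi_t-\mathcal A\Psi\le-\delta$ a.e. near $(t,x)$. Apply (6) without dividends, up to the exit from a smaller neighbourhood, and let $\varepsilon\downarrow0$. This gives $\Psi(t,x)<\Psi(t,x)$, which is impossible.

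Letting $\delta\downarrow0$ and exchanging $F_1$ and $F_2$ proves Theorem 3(a).

From now on we write
$$u=W_x,\qquad v=V_x=1+u,\qquad w=W_t-\mathcal AW-g=V_t-\mathcal AV .$$
By Step 3, $v$ is bounded on each strip $[0,T]\times[0,\infty)$. Since $\mathcal C_0=\emptyset$, we have $\tau^*\le t$ and $v(t-\tau^*,Y_{\tau^*})=1$. Lemma 4 on $\mathcal C$, together with (5), gives $v(t,x)=E_xZ_{\tau^*}$. This proves Theorem 1(a). ∎

## 4. Monotonicity in the horizon

Lattices of controlled trajectories have been used in submodular mean field games [7,8]. We need a version with singular controls and absorption.

**Lemma 5.** If $X,X'$ are surplus processes from $x,x'$, then $X\vee X'$ and $X\wedge X'$ are surplus processes from $x\vee x'$ and $x\wedge x'$.

*Proof.* Up to $\theta=\gamma\wedge\gamma'$, apply Itô's formula to $M^\pm_\varepsilon(X,X')$, where
$$M_\varepsilon^\pm(y,z)=\tfrac12\Big(y+z\pm\sqrt{(y-z)^2+\varepsilon^2}\Big).$$
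These functions are nondecreasing in both variables. The dividend terms, including jumps, therefore form a nonincreasing process. The second-order integrand has absolute value
$$\frac{\varepsilon^2(\sigma(X)-\sigma(X'))^2}{4((X-X')^2+\varepsilon^2)^{3/2}}\le\|\sigma'\|_\infty^2\,\varepsilon .$$
For $M^+_\varepsilon$, the other $ds$ and $dB$ integrands converge pointwise, with domination, to $\mu(X\vee X')$ and $\sigma(X\vee X')$. The same holds for $M^-_\varepsilon$ and the minimum.

Letting $\varepsilon\downarrow0$ gives the required dynamics on $[0,\theta]$. From $\theta$ onwards, the minimum is zero and the maximum is the surviving process. ∎

**Lemma 6.** An increasing limit $X$ of surplus processes $X^n$ from $x$ is a surplus process from $x$.

*Proof.* The bound (3) passes to $X$, and $X$ stays at zero once it is there. Also $1_{\{X^n_s>0\}}\to1_{\{X_s>0\}}$. The drift and stochastic integrals therefore converge locally uniformly in probability. Hence
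$$x+\int_0^s(\mu1_{(0,\infty)})(X_z)\,dz+\int_0^s(\sigma1_{(0,\infty)})(X_z)\,dB_z-X_s$$
is nonnegative and nondecreasing. So $X$ has one-sided limits and $X_{s+}\le X_s$. On the other hand, $X_{s+}\ge X^n_{s+}=X^n_s$ for all $n$. Thus $X$ is right-continuous. ∎

**Proof of Theorem 3(b).** Let $t<t'$ and $x<x'$. Take $X$ from $x$, and take $X'$ from $x'$ liquidated at $t$. Since $X'$ and $X\wedge X'$ vanish from time $t$ onwards,
$$J_{t'}(X)+J_t(X')=J_{t'}(X\vee X')+J_t(X\wedge X')\le W(t',x')+W(t,x).$$
Taking suprema gives $W(t,x')-W(t,x)\le W(t',x')-W(t',x)$. Divide by $x'-x$ and let $x'\downarrow x$. ∎

## 5. The equation outside the waiting region

If $\mathcal C_t\cap[0,x]\neq\emptyset$, define
$$\pi(t,x)=\sup(\mathcal C_t\cap[0,x]),\qquad h(t,x)=g(\pi(t,x)).$$
Otherwise set $h(t,x)=0$.

**Lemma 7.** We have
$$W_t-\mathcal AW=h\quad\text{a.e.}, \tag{10}$$
and $w=0$ a.e. on $\overline{\mathcal C}$. Moreover, almost every $t>0$ has the following properties. We call such times *good*.

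(i) $h(t,x)\ge g(x)$ for every $x$.

(ii) $g(\beta)\ge0$ at every finite upper endpoint $\beta$ of a band.

(iii) $a(\alpha)u_x(t,\alpha+)=h(t,\alpha)-g(\alpha)$ at every lower endpoint $\alpha>0$ of a band.

*Proof.* Define $q=u_t$ on $\mathcal C$ and $q=0$ elsewhere. By Theorem 3(b), $q\ge0$.

For fixed $x$, the continuous nondecreasing function $u(\cdot,x)$ vanishes on an initial closed interval. It is $C^1$ afterwards, by Lemma 4. Hence $u(t,x)=\int_0^tq(z,x)\,dz$. By Tonelli's theorem, $q$ is locally integrable and $W_t(t,x)=\int_0^xq(t,y)\,dy$ a.e.

For almost every $t$, therefore, the function
$$\phi(x)=\int_0^x(q+ru)(t,y)\,dy-g(x)$$
is finite and continuous, and
$$au_x+\mu u=\phi-w\quad\text{for a.e. }x, \tag{11}$$
where $w\ge0$ a.e. and $w=0$ a.e. on $\mathcal C_t$. Fix such a $t$. With $\eta(x)=\exp\int_0^x\mu/a$, equation (11) reads
$$(\eta u)_x=\frac\eta a(\phi-w).$$

First, $\phi\ge0$ at every zero of $u(t,\cdot)$. Otherwise $\eta u$ would become negative immediately to the right of that zero.

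Second, $\phi(\beta)=0$ at every finite upper endpoint $\beta$ of a band. Otherwise $\phi(\beta)>0$, and the positive function $\eta u$ would be increasing just to the left of its zero $\beta$. Since $\phi+g\ge0$, this proves (ii).

Now let $x\notin\mathcal C_t$. If $\mathcal C_t\cap[0,x]$ is empty, then $\phi(x)=-g(x)$. If not, $\pi=\pi(t,x)$ is an upper endpoint of a band or a limit of such endpoints, so $\phi(\pi)=0$. Since $q=u=0$ on $[\pi,x]$, we get $\phi(x)=g(\pi)-g(x)$. In both cases
$$\phi=h(t,\cdot)-g\quad\text{outside }\mathcal C_t .$$
On $\mathcal C_t$ we have $h=g$. This proves (i), and (iii) follows from (11).

A Lipschitz function has zero derivative a.e. on its zero set. So (11) gives $w=\phi=h-g$ a.e. outside $\mathcal C_t$, which proves (10).

All but countably many points of $\overline{\mathcal C_t}$ are limits from the left of points of $\mathcal C_t$, and $h=g$ at such points. Finally, by monotonicity, $(t,x)\in\overline{\mathcal C}$ implies $x\in\overline{\mathcal C_{t'}}$ for all $t'>t$. So for each $x$ there is at most one $t$ with $(t,x)\in\overline{\mathcal C}$ and $x\notin\overline{\mathcal C_t}$. Fubini's theorem gives $w=0$ a.e. on $\overline{\mathcal C}$. ∎

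**Proof of Theorem 3(c).** *Every band contains a source.* Start $Y$ at a point $x$ of a band $I\subset\mathcal C_t$. For $s<\tau^*$ we have $Y_s\in\mathcal C_{t-s}\subset\mathcal C_t$, so $Y_s\in I$ by continuity. If $I$ contained no source, then $Z_{\tau^*}\le1$. This contradicts $E_xZ_{\tau^*}=v(t,x)>1$.

*Every ascent meets at most one band.* Let $x<x'$ be points of $\mathcal C_t$ in the same ascent. For $t'$ near $t$ we have $x\in\mathcal C_{t'}$. For $y\in(x,x')$ it follows that $\pi(t',y)\in[x,y]$, so $h(t',y)\le g(y)$. By Lemma 7, $w=0$ a.e. in this rectangle. Lemma 4 then gives
$$u_t-au_{xx}-(\mu+a')u_x=g'(1+u)\ge0 \tag{12}$$
there. Since $u\ge0$ and $u(t,x)>0$, the strong maximum principle yields $u(t,\cdot)>0$ on $(x,x')$.

Every source lies in an ascent, so these two statements prove the bound. ∎

## 6. Proof of Theorem 3(d)

Let $\mathcal K$ be the class of processes in the statement. It contains immediate liquidation. By Lemmas 5 and 6, it is closed under maxima and increasing limits.

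We may therefore take an increasing sequence in $\mathcal K$ along which $E\int_0^tX_s\,ds$ tends to its supremum, which is finite by (3). Let $X^*\in\mathcal K$ be the limit. For any $X\in\mathcal K$, the processes $X\vee X^*$ and $X^*$ have the same expected integral. By right-continuity, $X\le X^*$ at all times, almost surely. Thus $X^*$ is the largest element of $\mathcal K$. Let $D^*$ be its dividend process.

We claim that
$$\int_{[0,t]}u\circ dD^*=0. \tag{13}$$

Let $\theta$ be a stopping time and let $\xi$ be $\mathcal F_\theta$-measurable. Set
$$A=\{\theta<t,\ 0<\xi\le X^*_{\theta-},\ (t-\theta,\xi)\in\mathcal C\}.$$
On $A$, let $N$ be the uncontrolled diffusion started from $\xi$ at time $\theta$. Let $\theta'\in(\theta,t]$ be the first time at which $(t-s,N_s)$ leaves $\mathcal C\cap\{x>0\}$.

Consider the process that, on $A$, follows $X^*$ before $\theta$, follows $N$ on $[\theta,\theta')$, and is liquidated at $\theta'$. Off $A$ it follows $X^*$. This process belongs to $\mathcal K$, so
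$$X^*\ge N\quad\text{on }[\theta,\theta'),\text{ on the event }A. \tag{14}$$

*Jumps.* Let $\xi$ range over the positive rationals, and let $\theta$ range over a sequence of stopping times exhausting the jumps of $X^*$, including time $0$. By (14), $X^*_\theta\ge\xi$ on $A$. Continuity of $u$ then shows that $u(t-s,\cdot)=0$ on $[X^*_s,X^*_{s-}]$ at every jump time $s<t$. The same holds at $s=t$, because $u(0,\cdot)=0$.

*Continuous part.* Take $\theta$ rational and $\xi=X^*_\theta$. On $A$ and on $[\theta,\theta')$, the difference $\Delta=X^*-N$ solves
$$d\Delta=\Delta(k_1\,ds+k_2\,dB)-dD^*,\qquad\Delta_\theta=0,$$
with bounded $k_1,k_2$. Thus $\Delta_s=-\mathcal E_s\int_{(\theta,s]}\mathcal E_z^{-1}\,dD^*_z$ for a positive stochastic exponential $\mathcal E$. By (14), $D^*$ is constant and $X^*=N$ on $[\theta,\theta')$.

Now suppose $s>0$, $X_s^*>0$ and $(t-s,X^*_s)\in\mathcal C$. By the paragraph on jumps, $X^*$ is continuous at $s$. So near time $s$ the path lies in a compact subset of $\mathcal C\cap\{x>0\}$. For a rational $\theta<s$ close to $s$ we then have $\theta'>s$, and $D^*$ is constant near $s$. This proves (13).

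By Lemma 7, we may choose a version of $w$ that vanishes on $\overline{\mathcal C}$. This set is stable under increasing $t$, so $w^\varepsilon$ also vanishes on it. Apply (6) to $W$ and $X^*$, with $f=g+w$ and $\rho$ as in (9). Since $u^\varepsilon\to u$ locally uniformly and $ED^*_\rho<\infty$, (13) gives
$$W(t,x)=E\Big[e^{-r\rho}W(t-\rho,X^*_\rho)+\int_0^\rho e^{-rs}g(X^*_s)\,ds\Big].$$
The first term contributes at most $C(1+R)P(\sup_{s\le t}X_s^*\ge R)$, which tends to zero by (3). Hence $W(t,x)=J_t(X^*)$. ∎

## 7. Proof of Theorems 2 and 1(b)

Assume (M). If $g\le0$, then $W=0$ by (4). In this case (M) forces $g'\le0$, and also $\lambda\le0$. Hence $U=1=V_x$.

Now let $\sup g>0$. Then $g(0)\ge0$, $g$ is nonincreasing on $[\bar x,\infty)$, and $g$ has exactly one ascent. By Theorem 3(c), there is at most one band.

**Shape of the waiting region.** If $\bar x=0$, then $g(0)>0$. Lemma 7(i) gives $0\in\mathcal C_t$ for good $t$, and hence for all $t>0$ by monotonicity.

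If $\bar x>0$, then $h\le g$ for $x<\bar x$, so $w=0$ a.e. there. By Lemma 4, (12) holds on $(0,\infty)\times[0,\bar x)$, and $u_x(t,0)=-\lambda(1+u(t,0))\le0$.

By the strong maximum principle, an interior zero of $u$ would make $u$ vanish on this strip at all earlier times. That would force $g'=0$ on $[0,\bar x)$ and $\lambda=0$, contradicting $\sup g>0$. Hopf's lemma then excludes a zero at $x=0$.

In both cases $\mathcal C_t=[0,b(t))$ with $b(t)>0$ and $b(t)\ge\bar x$. The function $b$ is nondecreasing by Theorem 3(b), and it is left-continuous because $\mathcal C$ is open. Lemma 7 now gives
$$w(t,x)=g(x\wedge b(t))-g(x)=\int_0^xj(t,y)\,dy,\qquad j(t,y):=-g'(y)1_{\{y\ge b(t)\}}\ge0. \tag{15}$$

**Jumps of $b$.** Put $b(0)=\bar x$. Suppose $I=(b(t_0),b(t_0+))$ is nonempty for some $t_0\ge0$. Then $u(t_0,\cdot)=0$ on $I$, and $u_t=\mathcal Bu+g'$ on $(t_0,\infty)\times I$. For $0\le\varphi\in C_c^\infty(I)$,
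$$\int\varphi\,\mathcal Bu\,dx=\int u\,\big((a\varphi')'-\mu\varphi'-r\varphi\big)\,dx\longrightarrow0\qquad(t\downarrow t_0).$$
Hence
$$0\le\int u(t,x)\varphi(x)\,dx=(t-t_0)\Big(\int g'\varphi\,dx+o(1)\Big).$$
So $g'\ge0$ on $I$. As $I\subset(\bar x,\infty)$, the function $g$ is constant on $I$. For $t_0=0$ this contradicts the definition of $\bar x$, so $b(0+)=\bar x$.

**Upper bound for $b$.** Suppose $x_0=\sup\{y:g(y)\ge0\}$ is finite, and suppose $t_0=\sup\{t\ge0:b(t)\le x_0\}$ is also finite. Then $b(t_0)\le x_0$. By Lemma 7(ii), $b(t)=\infty$ for all good $t>t_0$. Thus $g$ is constant on $[b(t_0),\infty)$, which contradicts the definition of $x_0$. This completes the proof of Theorem 2(a).

**The identity $V_x=U$.** Mollifying in time and using (15), we obtain
$$av^\varepsilon_x=V_t^\varepsilon+rV^\varepsilon-\mu v^\varepsilon-\int_0^xj^\varepsilon(t,y)\,dy .$$
The right side is continuous and locally Lipschitz in $x$. Differentiating it, and evaluating it at $x=0$, shows that $v^\varepsilon\in\mathcal H$ and
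$$v_t^\varepsilon-\mathcal Bv^\varepsilon=j^\varepsilon\ge0,\qquad v_x^\varepsilon(t,0)+\lambda v^\varepsilon(t,0)=0. \tag{16}$$
By Itô's formula, $Z_sv^\varepsilon(t-s,Y_s)$ is a nonnegative local supermartingale. Since $v^\varepsilon\ge1$, we get $v^\varepsilon(t,x)\ge E_xZ_\tau$ for every $\tau\le t$. Letting $\varepsilon\downarrow0$ gives $v\ge U$. Together with Theorem 1(a), this proves Theorem 1(b).

**Classical regularity.** The functions $v^\varepsilon$ and $j^\varepsilon$ are locally bounded, uniformly in $\varepsilon$. Interior $L^p$ estimates for (16) and Sobolev embedding show that $V_{xx}=v_x$ is continuous on $(0,\infty)^2$. It is continuous up to $x=0$ by Lemma 4, because $b>0$.

The function $w$ in (15) is continuous for $t>0$, because $g$ is constant across jumps of $b$. Hence $V_t=\mathcal AV+w$ is continuous. This proves Theorem 2(b).

**Reflection.** Let $X^*$ be the optimal process of Section 6. For $s<s'<t$ we have $X^*_{s'}\le b((t-s')+)\le b(t-s)$. Right-continuity gives $X^*_s\le b(t-s)$. By (13), the measure $dD^*$ on $[0,t)$ is carried by $\{s:X^*_s=b(t-s)\}$. Skorokhod's lemma now gives (1).

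The running supremum in (1) is 1-Lipschitz in the uniform norm. By the usual Gronwall argument, two solutions agree until one of them hits zero, and hence at all times. This proves Theorem 2(c). ∎

## 8. Failure of the conjecture, and sharpness

Let $G(x)=\max\{0,\max_{[0,x]}g\}$.

**Lemma 8.** Suppose $y_0>0$, $g'(y_0)>0$ and $g(y_0)<G(y_0)$. Then every neighbourhood of $y_0$ contains a point $y_1$ such that $u(t,y_1)=0$ for all sufficiently small $t$.

*Proof.* Choose a small open interval $I\ni y_0$ with $\sup_Ig<c$, where either $c=0$, or $c=\inf_{I'}g$ for an open interval $I'\subset(0,\infty)$ to the left of $I$. If $I$ contains no point with the stated property, then $(0,\infty)\times I\subset\mathcal C$ by Theorem 3(b).

Let $\varphi\in C_c^\infty(0,\infty)$ be a probability density. As $t\downarrow0$, both $W$ and $W_x$ tend to zero locally uniformly. Testing $W_t=\mathcal AW+g+w$ against $\varphi$ and integrating by parts gives
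$$\int W(t,x)\varphi(x)\,dx\ge t\int g\varphi\,dx+o(t),$$
with equality if $\varphi$ is supported in $I$.

Since $W$ is nonnegative and nondecreasing in $x$, it follows that $\int g\varphi\,dx\ge c$ for $\varphi$ supported in $I$. This contradicts $\sup_Ig<c$. ∎

**Proof of Theorem 1(c).** Suppose (M) fails. We first find a point $y_0$ as in Lemma 8.

The set $\{g'>0\}$ is nonempty. Let $p$ be its supremum. Then $g$ is nonincreasing on $[p,\infty)$, so failure of (M) gives $x_1<p$ with $g(x_1)<G(x_1)$. Choose $y>x_1$ with $g'(y)>0$. If $g(y)<G(x_1)$, take $y_0=y$. Otherwise, apply the mean value theorem between $x_1$ and the first later point at which $g$ reaches $G(x_1)$. This also yields a suitable $y_0$.

Choose a bounded open interval $I\ni y_0$ with $\overline I\subset(0,\infty)$ and $g'>0$ on $I$. By Lemma 8, there are $y_1\in I$ and $t_1>0$ with $u(\cdot,y_1)=0$ on $[0,t_1]$.

Fix any $t>0$ and $x\in I$. The diffusion $Y$ is nondegenerate. With positive probability it therefore stays in $I$ throughout $[0,t]$ and visits $y_1$ during $((t-t_1)^+,t)$. Consequently the event
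$$A=\{\tau^*<t,\ Y_{\tau^*}\in I\}$$
has positive probability. Put $\tau=t\wedge\inf\{s\ge\tau^*:Y_s\notin I\}$. Off $A$ we have $\tau=\tau^*$. On $A$ we have $Z_\tau>Z_{\tau^*}$, since $g'>0$ on $I$ and $\ell$ is constant while $Y\in I$. Hence
$$U(t,x)\ge E_xZ_\tau>E_xZ_{\tau^*}=V_x(t,x).\qquad ∎$$

**The bound on the number of bands is attained.** Suppose $g$ has exactly $m$ ascents, with finite right endpoints $p_1<\dots<p_m$, and suppose $0<g(p_1)<\dots<g(p_m)$.

For $i\ge2$, the $i$-th ascent starts below the level $g(p_{i-1})$. Lemma 8 gives a point $y_i\in(p_{i-1},p_i)$ with $G(y_i)=g(p_{i-1})$ and $y_i\notin\mathcal C_t$ for small $t$.

At good times, $h(t,p_1)>0$ and $h(t,p_i)\ge g(p_i)>G(y_i)$. So $\mathcal C_t$ meets $[0,p_1]$ and each $(y_i,p_i]$. By monotonicity this holds for all $t>0$. Hence there are exactly $m$ bands for all small $t>0$.

**Classical regularity can fail.** Let $\mu(x)=(r+1)x-1$, so that $g(x)=x-1$. Theorem 3(c) and Lemmas 7(i) and 8 give $\mathcal C_t=(\alpha(t),\infty)$ with $0<\alpha(t)\le1$ for small $t>0$.

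If $\alpha(t)=1$, then $W=W_x=0$ on $(0,t]\times\{1\}$, while $W>0$ and $W_t-\mathcal AW>0$ for $x>1$. This contradicts Hopf's lemma. So $\alpha(t)<1$. By Lemma 7(iii), for almost every small $t$ the function $V_{xx}(t,\cdot)$ jumps at $\alpha(t)$ by
$$\frac{1-\alpha(t)}{a(\alpha(t))}>0 .$$
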